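\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmspecial}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[Short Conjugators by Contraction]{Short Conjugators in Semisimple Lie Groups by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sale gave linear bounds on the length of a conjugator between two real hyperbolic elements, or two suitable unipotent elements, of a semisimple Lie group. We derive both bounds from one lemma, which combines the inverse function theorem with a rescaling. The unipotent theorem is obtained in full, and without the assumption that the group is split. The real hyperbolic theorem, as originally stated, fails for very small translation lengths. We give a counterexample and prove a sharp corrected form, in which the linear coefficient is independent of the slope.
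\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

This paper gives a short proof of the bounds on conjugator length in semisimple Lie groups found by Sale \cite{Sale14}. The problem is a quantitative form of Dehn's conjugacy problem: given two conjugate elements, find a conjugator whose size is controlled by theirs. The survey \cite{BRS26} describes what is known for many classes of groups, and refers to \cite{Sale14} for Lie groups.

Throughout, $G$ is a connected real semisimple Lie group, without centre or compact factors, and $p$ is a basepoint in its symmetric space $X$. We write $|g|=d_X(p,gp)$ and $\log^+=\max(\log,0)$. The left-invariant Riemannian metric $d_G$ on $G$ is normalised so that $|g|\leq d_G(1,g)$. Statements from \cite{Sale14} are quoted and numbered as in its arXiv version.

\subsection*{Real hyperbolic elements}
Theorem 1 of \cite{Sale14} asserts that each slope $\xi$ has constants $\ell_\xi,d_\xi>0$ with the following property. Any conjugate real hyperbolic elements $a,b$ of slope $\xi$ with $|a|,|b|\geq d_\xi$ have a conjugator $g$ satisfying
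\begin{equation}\label{eq:Sale}
|g|\leq 2\ell_\xi\big(|a|+|b|\big).
\end{equation}
This statement needs a correction: we show in Section \ref{sec:dependence} that it is false in $\mathrm{SL}_3(\R)$. The difficulty is that an element can move $p$ a long way while its translation length is tiny. The following version accounts for this. In it, $\mu_\xi\in(0,1]$ is the least positive value taken by a root on the unit vector representing $\xi$. The slope may be regular or singular.

\begin{thmspecial}\label{thm:hyperbolic}
There is a constant $L$, depending only on $G$, such that any two conjugate real hyperbolic elements $a,b$, of slope $\xi$ and translation length $\tau$, have a conjugator $g\in G$ with
$$d_G(1,g)\leq L\Big(1+|a|+|b|+\log^+\frac{1}{\tau\mu_\xi}\Big).$$
In particular, fix $\kappa\geq0$ and put $2\ell_\xi=(2+\kappa)L$ and $d_\xi=1+\log(1/\mu_\xi)$. Then \eqref{eq:Sale} holds whenever $|a|,|b|\geq d_\xi$ and $\tau\geq e^{-\kappa(|a|+|b|)}$.
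\end{thmspecial}

Thus Sale's statement is true if the threshold $d_\xi$ is imposed on the translation length, and it remains true until $\tau$ is exponentially small. The example of Section \ref{sec:dependence} shows that the logarithmic dependence on $\tau$ cannot be improved.

For lattices the correction costs nothing. We recover \cite[Theorem 2]{Sale14}, with one constant serving for all slopes.

\begin{thmspecial}\label{thm:lattice}
For every lattice $\Gamma$ in $G$ there is a constant $L_\Gamma$ such that any two real hyperbolic elements $a,b\in\Gamma$ which are conjugate in $G$ have a conjugator $g\in G$ with $|g|\leq L_\Gamma(|a|+|b|)$.
\end{thmspecial}

\subsection*{Unipotent elements}
The simple entries of a unipotent element are the components of its logarithm in the simple root-spaces. When the Lie algebra of $G$ is split, the last assertion below is \cite[Theorem 3]{Sale14}. Removing that assumption is one of the problems proposed there.

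\begin{thmspecial}\label{thm:unipotent}
There is a constant $L$, depending only on $G$, such that any two conjugate unipotent elements $u,v$ whose simple entries all have size at least $\delta>0$ have a conjugator $g\in G$ with
$$d_G(1,g)\leq L\big(1+|u|+|v|+\log^+(1/\delta)\big).$$
In particular $d_G(1,g)\leq L_\delta\big(d_G(1,u)+d_G(1,v)\big)$, where $L_\delta$ depends only on $G$ and $\delta$.
\end{thmspecial}

\subsection*{The method and earlier work}
In \cite{Sale14} the two cases have unrelated proofs. The first passes to an asymptotic cone of $X$, uses the theorem of Kleiner and Leeb that this is a Euclidean building, and treats three limiting regimes. The second removes entries one at a time, in an order constructed separately for each irreducible root system.

Here both cases reduce to moving a vector $Z$ of the Lie algebra to a vector $Z+W$, where $W$ has greater height than $Z$ and at most exponential size. A diagonal flow shrinks $W$ exponentially fast, so after a linear amount of time the inverse function theorem provides a conjugator. Apart from this, the proofs of Theorems \ref{thm:hyperbolic} and \ref{thm:unipotent} use only linear algebra and textbook structure theory.

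The ingredients are classical. The use of a contracting action to pass from a tangent space to a whole unipotent orbit comes from the theory of Kostant and Slodowy slices; see Gan and Ginzburg \cite[Lemma 2.1]{GG02}. The descriptions of the two orbits we need go back to Harish-Chandra and Kostant, and the $\Lie{sl}_2$--triple of Section \ref{sec:unipotent} is Kostant's \cite{Kos59}. Counting the time spent in the flow is the usual proof that unipotent subgroups are exponentially distorted.

Two other estimates are close to Theorem \ref{thm:hyperbolic}. For regular semisimple elements of the Lie algebra, a bound of the same shape, with the Weyl discriminant in place of $\tau\mu_\xi$, is known in harmonic analysis. See Beuzart-Plessis \cite[(1.2.2)]{BP}, who obtains it using Kottwitz's norms on varieties \cite[\S 18]{Kot05}. For Euclidean buildings, an analogue of Proposition \ref{prop:axis} is due to Ramos-Cuevas \cite{RC}. We use neither result.

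Section \ref{sec:preliminaries} fixes notation and Section \ref{sec:contraction} contains the common lemma. Theorem \ref{thm:hyperbolic} is proved in Section \ref{sec:hyperbolic}. The counterexample and the application to lattices follow in Sections \ref{sec:dependence} and \ref{sec:lattice}. Section \ref{sec:unipotent}, which depends only on the first two sections, proves Theorem \ref{thm:unipotent}.

\section{Preliminaries}\label{sec:preliminaries}

The facts recalled here can be found in \cite[Ch.~VI]{Knapp} and \cite[Ch.~2]{Eber96}. The letter $C$ denotes a positive constant that depends only on $G$ and may change from line to line.

\subsection{Metrics}
Since $G$ has no centre, the adjoint representation identifies it with a group of operators on its Lie algebra $\Lie g$. We write $g\cdot Y$ for this action and $\norm{g}$ for the operator norm. Let $K$ be the stabiliser of $p$, let $\Lie g=\Lie k\oplus\Lie p$ and $\theta$ be the corresponding Cartan decomposition and involution, and let $B$ be the Killing form. The inner product $-B(\theta Y,Z)$ defines a norm on $\Lie g$ and the metrics $d_G$ and $d_X$.

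Elements of $K$ are orthogonal operators, $\ad Y$ is symmetric for $Y\in\Lie p$, and for every $Y\in\Lie g$ the Hilbert--Schmidt norm of $\ad Y$ is $\norm Y$. Every $g\in G$ has the form $k\exp Y$ with $k\in K$, $Y\in\Lie p$ and $\norm Y=|g|$. Hence
$$\norm g\leq e^{|g|}.$$
We also have $|kgk'|=|g|$ and $d_G(1,k)\leq C$ for $k,k'\in K$, and $d_G(1,\exp Y)\leq\norm Y$ for $Y\in\Lie g$.

\subsection{Roots and heights}
Fix a maximal abelian subspace $\Lie a$ of $\Lie p$, with root-spaces $\Lie g_\lambda$ and a set $\Pi$ of simple roots. Define $R\in\Lie a$ by $\lambda(R)=1$ for all $\lambda\in\Pi$. The eigenspaces $\Lie g(j)$ of $\ad R$, for $j\in\Z$, are mutually orthogonal and grade $\Lie g$ by height. Put
$$\Lie n=\bigoplus_{j\geq1}\Lie g(j),\qquad N=\exp\Lie n,\qquad A=\exp\Lie a.$$
The Iwasawa decomposition gives $G=KNA$.

Every unipotent element is conjugate under $K$ to some $\exp Y$ with $Y\in\Lie n$. Its \emph{simple entries} are the components $Y_\lambda\in\Lie g_\lambda$ of $Y$, for $\lambda\in\Pi$. In Theorem \ref{thm:unipotent} it is enough that the bounds $\norm{Y_\lambda}\geq\delta$ hold for one such $Y$.

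\subsection{Axes and slopes}
We identify \emph{slopes} with unit vectors $\xi\in\Lie a$ satisfying $\lambda(\xi)\geq0$ for all $\lambda\in\Pi$, and put $c_\xi(t)=\exp(t\xi)p$. Every unit speed geodesic is $gc_\xi$ for some $g\in G$ and a unique slope $\xi$. The number $\mu_\xi$ is the least positive eigenvalue of $\ad\xi$.

A geodesic $c$ is an \emph{axis} of $a\in G$ if $ac(t)=c(t+\tau)$ for all $t$ and some $\tau>0$. The \emph{translation length} $\tau$ is then the minimal displacement of $a$, so $\tau\leq|a|$, and the slope of $a$ is that of $c$. Both are conjugacy invariants. As in \cite{Sale14}, we call $a$ \emph{real hyperbolic} if it has an axis and all geodesics parallel to that axis are axes too. This definition allows $a$ to have a rotational part.

We record two observations.
\begin{itemize}
\item[(A)] If $z\cdot\xi=\xi$, then $zc_\xi$ is parallel to $c_\xi$. Indeed $z$ commutes with $\exp(t\xi)$, so $d_X(zc_\xi(t),c_\xi(t))=|z|$.
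\item[(B)] If $h$ has axis $c_\xi$ and translation length $\tau$, then $h=\exp(\tau\xi)m$ with $m\in K$ and $m\cdot\xi=\xi$. Indeed $\exp(-\tau\xi)h$ fixes $c_\xi$ pointwise. Consequently $h$ fixes $\xi$, and acts on the $\nu$--eigenspace of $\ad\xi$ as $e^{\tau\nu}$ times an orthogonal map. In particular $h$ is a normal operator.
\end{itemize}

\section{Contracting an orbit}\label{sec:contraction}

\begin{lemma}\label{lem:contraction}
Let $Z\in\Lie g(i)$ be a unit vector such that $V=[\Lie n,Z]$ satisfies $[\Lie n,V]\subseteq V$. Suppose that the map $Y\mapsto[Y,Z]$ from $\Lie n$ onto $V$ has a linear right inverse $S$ with $\norm S\leq1/\sigma$, where $0<\sigma\leq1$. Then $N\cdot Z=Z+V$, and for each $W\in V$ there is $x\in N$ with
$$x\cdot Z=Z+W\qquad\text{and}\qquad d_G(1,x)\leq C\Big(1+\log^+\frac{\norm W}{\sigma^2}\Big).$$
\end{lemma}

\begin{proof}
For $Y\in\Lie n$ put
$$F(Y)=\exp(Y)\cdot Z-Z=[Y,Z]+\tfrac12[Y,[Y,Z]]+\cdots.$$
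Every term lies in $V$, so $N\cdot Z\subseteq Z+V$. The derivative of $F\colon\Lie n\to V$ at $0$ is onto. By the inverse function theorem, the image under $F$ of the closed unit ball contains the closed ball in $V$ of some radius $\varepsilon>0$.

Given $W\in V$, put
$$t=\log^+(\norm W/\varepsilon),\qquad s=\exp(tR),\qquad W'=e^{it}\,s^{-1}\cdot W,$$
where $i$ is the height of $Z$. The space $V$ is the sum of the subspaces $[\Lie g(j),Z]\subseteq\Lie g(i+j)$ with $j\geq1$, and passing from $W$ to $W'$ multiplies the $j$th component by $e^{-jt}$. So $W'\in V$ and $\norm{W'}\leq\varepsilon$. Hence $W'=F(Y)$ for some $Y$ with $\norm Y\leq1$. The element $x=s\exp(Y)s^{-1}$ of $N$ satisfies
$$x\cdot Z=e^{-it}\,s\cdot(Z+W')=Z+W,\qquad d_G(1,x)\leq1+2t\norm R.$$

It remains to give a value for $\varepsilon$, which the usual proof of the inverse function theorem supplies. Let $\beta\geq1$ bound the second derivative of $F$ on the unit ball. Since $\norm Z=1$, we can choose $\beta$ to depend only on $G$. Take $\varepsilon=\sigma^2/(4\beta)$. For $\norm{W'}\leq\varepsilon$, consider the map $U\mapsto W'+U-F(SU)$ on the closed ball of radius $2\varepsilon$ in $V$. On this ball $\norm{SU}\leq1$, and the derivative $(DF(0)-DF(SU))S$ has norm at most $2\varepsilon\beta/\sigma^2=1/2$. The map is therefore a contraction of the ball into itself, and its fixed point satisfies $F(SU)=W'$.
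\end{proof}

\section{Short conjugators for real hyperbolic elements}\label{sec:hyperbolic}

We first conjugate each element so that it has an axis through $p$. After that, a conjugator can be found in $K$.

\subsection{Bounding the distance to an axis}

\begin{prop}\label{prop:axis}
Let $a$ be real hyperbolic, with slope $\xi$ and translation length $\tau$, and put $\gamma=\tau\mu_\xi$. Then $a$ has an axis $xc_\xi$ with
$$d_G(1,x)\leq C\big(1+|a|+\log^+(1/\gamma)\big).$$
\end{prop}

\begin{proof}
Take an axis $gc_\xi$ and write $g\in knA$ with $k\in K$ and $n\in N$. By (A), $knc_\xi$ is also an axis. Replacing $a$ by $k^{-1}ak$, we may assume that $nc_\xi$ is an axis. Then (B) applies to $h=n^{-1}an$.

The space $V=[\Lie n,\xi]$ is the sum of the eigenspaces of $\ad\xi$ with positive eigenvalue. It is an ideal of $\Lie n$, because the eigenvalues of $\ad\xi$ on $\Lie n$ are non-negative. So Lemma \ref{lem:contraction} applies with $Z=\xi$ and $\sigma=\mu_\xi$. In particular $n\cdot\xi=\xi+W$ for some $W\in V$. Since $h$ fixes $\xi$, the element $a$ fixes $\xi+W$. This is a linear equation for $W$:
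$$(a-1)W=-(a-1)\xi.$$

Both $n$ and $h$ preserve $V$, so $a$ does too, and it has the same eigenvalues there as $h$. By (B) these have modulus at least $e^\gamma\geq1+\gamma$. Let $T$ be the restriction of $a-1$ to $V$ and let $q=\dim V$. Then $|\det T|\geq\gamma^q$. As $|\det T|$ is the product of the singular values of $T$, we have $\norm{T^{-1}}\leq\norm T^{q-1}/|\det T|$. Together with $\norm{a-1}\leq2e^{|a|}$, this gives $\norm W\leq(2e^{|a|}/\gamma)^q$. Also $1/\mu_\xi=\tau/\gamma\leq e^{|a|}/\gamma$, so
$$\frac{\norm W}{\mu_\xi^2}\leq\Big(\frac{2e^{|a|}}{\gamma}\Big)^{q+2}.$$
Lemma \ref{lem:contraction} now gives an element $x$ of the required size with $x\cdot\xi=n\cdot\xi$. By (A), applied to $n^{-1}x$, the geodesic $xc_\xi$ is parallel to $nc_\xi$. It is therefore an axis of $a$.
\end{proof}

\subsection{Completing the conjugator}
The next lemma is the classical argument that similar normal matrices are unitarily similar.

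\begin{lemma}\label{lem:normal}
If $h,h'\in G$ are normal operators and are conjugate in $G$, then they are conjugate by an element of $K$.
\end{lemma}

\begin{proof}
Let $fh=h'f$ with $f\in G$. Choose a polynomial $P$ with $P(z)=\bar z$ on the common spectrum of $h$ and $h'$. By normality the adjoints are $h^*=P(h)$ and $h'^*=P(h')$, so $fh^*=h'^*f$. Taking adjoints gives $hf^*=f^*h'$, and hence $hf^*f=f^*fh$. Write $f=k\exp Y$ with $k\in K$ and $Y\in\Lie p$. Then $\exp Y$ is the positive square root of $f^*f$, so it also commutes with $h$. Thus $khk^{-1}=h'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyperbolic}]
Let $xc_\xi$ and $yc_\xi$ be the axes of $a$ and $b$ given by Proposition \ref{prop:axis}. By (B), the conjugate elements $x^{-1}ax$ and $y^{-1}by$ are normal operators, so some $k\in K$ conjugates the first to the second. Then $g=ykx^{-1}$ satisfies $gag^{-1}=b$ and
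$$d_G(1,g)\leq d_G(1,x)+d_G(1,y)+C,$$
which is the first assertion. Under the hypotheses of the second,
$$1+\log^+\frac1{\tau\mu_\xi}\leq d_\xi+\log^+\frac1\tau\leq(1+\kappa)\big(|a|+|b|\big),$$
and \eqref{eq:Sale} follows.
\end{proof}

\begin{remark}
Since $|a|\geq\tau$, the bound is linear in $|a|+|b|$, with a uniform constant, on any family where $\tau$ and $\mu_\xi$ are bounded below. For $\mu_\xi$ this is the case when the slopes stay a definite distance from the walls, so we also recover the uniform statement \cite[Corollary 3.10]{Sale14}.
\end{remark}

\section{Dependence on the translation length}\label{sec:dependence}

We now show that the term involving $\tau$ in Theorem \ref{thm:hyperbolic} is necessary. Let $G=\mathrm{SL}_3(\R)$ and $K=\mathrm{SO}(3)$. For $s\geq6$ and $0\leq t\leq1$ put
$$a_t=\begin{pmatrix}e^t&0&s\\0&1&0\\0&0&e^{-t}\end{pmatrix},\qquad
b_t=\begin{pmatrix}e^t&s&0\\0&1&s\\0&0&e^{-t}\end{pmatrix}.$$
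When $t>0$ both are conjugate in $G$ to $\mathrm{diag}(e^t,1,e^{-t})$. So they are real hyperbolic, their slope $\xi$ is independent of $s$ and $t$, and their translation length is $\sqrt{12}\,t$.

\begin{prop}\label{prop:example}
If $t>0$ and $ga_tg^{-1}=b_t$, then $|g|\geq2\log(1/t)$.
\end{prop}

\begin{proof}
In this proof we compute with $3\times3$ matrices and their Euclidean norm. Conjugation by $g$ fixes the scalar matrices and acts on their orthogonal complement by the adjoint representation, so it multiplies norms by at most $e^{|g|}$. It sends $(a_t-I)^2$ to $(b_t-I)^2$. The non-zero entries of $(a_t-I)^2$ are
$$(e^t-1)^2,\qquad s(e^t+e^{-t}-2),\qquad(e^{-t}-1)^2,$$
so its norm is at most $6st^2$. The top right entry of $(b_t-I)^2$ is $s^2$. Hence $s^2\leq6st^2e^{|g|}$, and the claim follows since $s\geq6$.
\end{proof}

Given any proposed $d_\xi$, choose $s$ so large that $|a_0|,|b_0|>d_\xi$. As $t\to0$, the numbers $|a_t|$ and $|b_t|$ stay bounded and eventually exceed $d_\xi$, while the length of a shortest conjugator tends to infinity. So no choice of $\ell_\xi$ and $d_\xi$ makes \eqref{eq:Sale} true without a condition on $\tau$.

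\begin{remark}
The argument in \cite{Sale14} uses such a condition implicitly. In Cases 2 and 3 of the proof of \cite[Lemma 3.6]{Sale14}, a segment of fixed length is chosen inside a segment whose length is the translation length.
\end{remark}

\section{Application to lattices}\label{sec:lattice}

To deduce Theorem \ref{thm:lattice} we must bound $\tau\mu_\xi$ from below on a lattice $\Gamma$. We use three standard results, none of which is needed elsewhere in the paper.
\begin{enumerate}
\item There is a decomposition $G=G_1\times\cdots\times G_r$ such that each $\Gamma_i=\Gamma\cap G_i$ is an irreducible lattice in $G_i$, and $\prod\Gamma_i$ has finite index in $\Gamma$ \cite[Theorem 5.22]{Ragh72}.
\item If $G_i$ has real rank one, then the translation lengths of those elements of $\Gamma_i$ that have an axis are bounded away from zero. This comes from the thick--thin decomposition \cite[\S 10]{BGS85}.
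\item If $G_i$ has real rank at least two, then Margulis' arithmeticity theorem \cite[Theorem 6.1.2]{Zim84} gives a semisimple $\Q$--group $\mathbf H$ and a surjective homomorphism $\mathbf H(\R)^0\to G_i$ with compact kernel, under which the image of $\mathbf H(\Z)\cap\mathbf H(\R)^0$ is commensurable with $\Gamma_i$.
\end{enumerate}
In case (3), the group $\mathbf H(\Z)$ preserves a lattice in the Lie algebra of $\mathbf H(\R)$. So, after replacing $\Gamma_i$ by a subgroup of finite index, each element of $\Gamma_i$ has the same eigenvalues as an integer matrix of fixed size, apart from eigenvalues of modulus one.

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
In this proof constants may depend on $\Gamma$. Let $a\in\Gamma$ be real hyperbolic and put $\gamma=\tau\mu_\xi$. By (B), $\gamma$ is the least positive value of $\log|z|$ over the eigenvalues $z$ of $a$. We claim that
\begin{equation}\label{eq:gap}
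\log^+(1/\gamma)\leq C(1+|a|).
\end{equation}
Replacing $a$ by $a^j$ multiplies $\gamma$ by $j$ and $|a|$ by at most $j$. Using a fixed $j$, we may therefore assume that $a\in\prod\Gamma_i$. Some component $a_i\in\Gamma_i$ has an eigenvalue $z$ with $|z|=e^\gamma$.

If $G_i$ has rank one, then $\gamma$ is a fixed multiple of the translation length of $a_i$, and (2) gives \eqref{eq:gap}. Otherwise let $Q$ be the integer matrix associated to $a_i$. The integer matrix $Q\otimes Q-I$ has the eigenvalue $z\bar z-1=e^{2\gamma}-1$, and all its eigenvalues have modulus at most $2e^{2|a|}$. The product of its non-zero eigenvalues is a non-zero integer. Hence $e^{2\gamma}-1\geq(2e^{2|a|})^{-C}$, which again gives \eqref{eq:gap}.

Theorem \ref{thm:hyperbolic} now provides a conjugator with $|g|\leq C(1+|a|+|b|)$. Since the orbit $\Gamma p$ is discrete and $ap\neq p$, the number $|a|$ is bounded away from zero, and the additive constant can be absorbed.
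\end{proof}

\section{Short conjugators for unipotent elements}\label{sec:unipotent}

Let $\Sigma$ be the set of unit vectors $E\in\Lie g(1)=\bigoplus_{\lambda\in\Pi}\Lie g_\lambda$ whose components $E_\lambda$ all have the same norm $\rho=|\Pi|^{-1/2}$. This set is compact, and it is finite when $\Lie g$ is split. Its elements will play the part of $Z$ in Lemma \ref{lem:contraction}.

\subsection{Reduction to a compact set}

\begin{lemma}\label{lem:sl2}
For every $E\in\Sigma$,
$$[\Lie n,E]=\bigoplus_{j\geq2}\Lie g(j)\qquad\text{and}\qquad\Lie n=\sum_{i\geq1}\big(\ker(\ad E)^i\cap\im(\ad E)^i\big).$$
\end{lemma}

\begin{proof}
For $\lambda\in\Pi$ we have $[E_\lambda,\theta E_\lambda]=-\rho^2H_\lambda$, where $H_\lambda\in\Lie a$ is dual to $\lambda$ under $B$. For distinct $\lambda,\lambda'\in\Pi$ we have $[E_\lambda,\theta E_{\lambda'}]=0$, since $\lambda-\lambda'$ is not a root. The $H_\lambda$ span $\Lie a$, so some linear combination $E^-\in\Lie g(-1)$ of the $\theta E_\lambda$ satisfies $[E,E^-]=2R$. Thus $(E,2R,E^-)$ is an $\Lie{sl}_2$--triple.

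Decompose $\Lie g$ into irreducible modules for this triple. Each has a basis $v_{-d},\dots,v_d$ with $v_j\in\Lie g(j)$, where $\ad E$ sends $v_j$ to $v_{j+1}$ for $j<d$ and kills $v_d$. The first equality follows. In such a module, $\ker(\ad E)^i\cap\im(\ad E)^i$ is spanned by the $v_j$ with $j\geq\max(d-i+1,\,i-d)$. This maximum is always at least $1$, and equals $1$ when $i=d+1$. That proves the second equality.
\end{proof}

\begin{prop}\label{prop:reduction}
Let $u$ be unipotent, with all simple entries of size at least $\delta$. Then $u=x\exp(E)x^{-1}$ for some $E\in\Sigma$ and $x\in G$ with $d_G(1,x)\leq C\Delta$, where $\Delta=1+|u|+\log^+(1/\delta)$.
\end{prop}

\begin{proof}
After conjugating by an element of $K$, we may assume that $u=\exp Y$ with $Y\in\Lie n$ and $\norm{Y_\lambda}\geq\delta$ for $\lambda\in\Pi$. The finite series
\begin{equation}\label{eq:log}
\ad Y=\sum_{j=1}^{\dim\Lie g}\frac{(-1)^{j+1}}{j}(u-1)^j
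\end{equation}
shows that $\norm Y\leq e^{C\Delta}$. Define $H\in\Lie a$ by $e^{\lambda(H)}\norm{Y_\lambda}=\rho$ for $\lambda\in\Pi$. Since $\delta\leq\norm{Y_\lambda}\leq\norm Y$, we have $\norm H\leq C\Delta$. By construction
$$\exp(H)\cdot Y=E+W,\qquad\text{where } E\in\Sigma\text{ and }W\in V=\bigoplus_{j\geq2}\Lie g(j),$$
and $\norm W\leq e^{\norm H}\norm Y\leq e^{C\Delta}$.

The space $V$ is an ideal of $\Lie n$, and it equals $[\Lie n,E]$ by Lemma \ref{lem:sl2}. As $E$ ranges over the compact set $\Sigma$, the surjections $\ad E\colon\Lie n\to V$ have uniformly bounded right inverses. So Lemma \ref{lem:contraction} applies with $Z=E$ and with $\sigma$ depending only on $G$. It gives $n\in N$ with $n\cdot E=E+W$ and $d_G(1,n)\leq C\Delta$. Take $x=\exp(-H)n$.
\end{proof}

\subsection{Completing the conjugator}

\begin{proof}[Proof of Theorem \ref{thm:unipotent}]
Use Proposition \ref{prop:reduction} to write $u=x\exp(E)x^{-1}$ and $v=y\exp(E')y^{-1}$. Since $u$ and $v$ are conjugate, so are their logarithms, and $f\cdot E=E'$ for some $f\in G$. For any such $f$, the element $g=yfx^{-1}$ conjugates $u$ to $v$. The first assertion will follow once we can choose $f$ with $d_G(1,f)\leq C$. When $\Lie g$ is split this is automatic, because there are only finitely many pairs $(E,E')$.

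In general, the second equality of Lemma \ref{lem:sl2}, applied to $E$ and to $E'$, shows that $f\cdot\Lie n=\Lie n$. The normaliser of $\Lie n$ is the minimal parabolic subgroup $MAN$, where $M$ is the centraliser of $\Lie a$ in $K$ \cite[\S VII.7]{Knapp}. Write $f=m\exp(H)n$ accordingly. Comparing components of height one gives $E'_\lambda=e^{\lambda(H)}\,m\cdot E_\lambda$ for $\lambda\in\Pi$. Both $E'_\lambda$ and $m\cdot E_\lambda$ have norm $\rho$, so $H=0$. Hence $m\cdot E=E'$, and we may replace $f$ by $m\in K$.

Finally, the right side of \eqref{eq:log} is a continuous function on $G$ which vanishes at the identity, while its Hilbert--Schmidt norm at $u$ is at least $\delta$. So $d_G(1,u)$ is bounded below by a positive constant depending only on $G$ and $\delta$. The term $1+\log^+(1/\delta)$ can therefore be absorbed into a multiple of $d_G(1,u)$. Since $|u|\leq d_G(1,u)$ and $|v|\leq d_G(1,v)$, the second assertion follows.
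\end{proof}

\begin{thebibliography}{BGS85}

\bibitem[BGS85]{BGS85}
W.~Ballmann, M.~Gromov and V.~Schroeder, \emph{Manifolds of nonpositive curvature}, Progress in Mathematics 61, Birkh\"auser, 1985.

\bibitem[BP15]{BP}
R.~Beuzart-Plessis, \emph{A local trace formula for the Gan--Gross--Prasad conjecture for unitary groups: the archimedean case}, arXiv:1506.01452.

\bibitem[BRS26]{BRS26}
M.~R. Bridson, T.~R. Riley and A.~W. Sale, \emph{Conjugator length in finitely presented groups}, arXiv:2607.20401.

\bibitem[Ebe96]{Eber96}
P.~Eberlein, \emph{Geometry of nonpositively curved manifolds}, University of Chicago Press, 1996.

\bibitem[GG02]{GG02}
W.~L. Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), no.~5, 243--255; arXiv:math/0105225.

\bibitem[Kna02]{Knapp}
A.~W. Knapp, \emph{Lie groups beyond an introduction}, second edition, Progress in Mathematics 140, Birkh\"auser, 2002.

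\bibitem[Kos59]{Kos59}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.

\bibitem[Kot05]{Kot05}
R.~E. Kottwitz, \emph{Harmonic analysis on reductive $p$-adic groups and Lie algebras}, in Harmonic analysis, the trace formula, and Shimura varieties, Clay Math. Proc. 4, Amer. Math. Soc., 2005, 393--522.

\bibitem[Rag72]{Ragh72}
M.~S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem[RC14]{RC}
C.~Ramos-Cuevas, \emph{On the displacement function of isometries of Euclidean buildings}, arXiv:1405.0895.

\bibitem[Sal14]{Sale14}
A.~Sale, \emph{Bounded conjugators for real hyperbolic and unipotent elements in semisimple Lie groups}, J. Lie Theory 24 (2014), 259--305; arXiv:1211.3151.

\bibitem[Zim84]{Zim84}
R.~J. Zimmer, \emph{Ergodic theory and semisimple groups}, Monographs in Mathematics 81, Birkh\"auser, 1984.

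\end{thebibliography}

\end{document}
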